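\documentclass{article}

\usepackage{amsmath, mathrsfs, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Zm}{\mathbb{Z}_m}
\newcommand{\res}{{\upharpoonright}}

\title{Axiomatizing representable posets and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\alpha,\beta)$-representation embeds a poset into a powerset, turning meets of fewer than $\alpha$ elements into intersections and joins of fewer than $\beta$ elements into unions. For $3\leq\alpha,\beta\leq\omega$ the posets with such a representation are known to form an elementary class with no finite axiomatization. We show that no axiomatization uses only finitely many variables, even over finite posets, and that the number of variables needed for posets of size $n$ is $\Theta(n)$. We then prove the conjecture of Egrot and Hirsch that the distributive lattices with a meet-complete representation, with a join-complete representation, or with one of each, do not form elementary classes. In fact none of these classes is definable in $\sL_{\infty\infty}$. For the remaining values of $\alpha$ and $\beta$ we settle the question of pseudoelementarity, and characterize the existence of infinitary axioms in terms of strong compactness.
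\end{abstract}

\begin{section}{Introduction}
A lattice is isomorphic to a ring of sets exactly when it is distributive, so for lattices representability by sets comes down to one equation in three variables. Things are harder if we pass to posets, where meets and joins are only partly defined, or if we ask for infinite meets and joins to be respected. The following definition from \cite{Egr16} covers both changes. The symbol $C$, for `complete', is treated as being greater than every cardinal.

\begin{definition}[$(\alpha,\beta)$-representation]
Let $2\leq\alpha,\beta\leq C$. An $(\alpha,\beta)$-representation of a poset $P$ is an order embedding $h\colon P\to\wp(X)$, for some set $X$, such that for all non-empty $S\subseteq P$ we have $h(\bw S)=\bigcap h[S]$ if $|S|<\alpha$ and $\bw S$ exists, and $h(\bv S)=\bigcup h[S]$ if $|S|<\beta$ and $\bv S$ exists. A poset with a $(C,C)$-representation is \emph{completely representable}.
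\end{definition}

Every poset has such a representation if $\alpha$ or $\beta$ is $2$. Egrot \cite{Egr16} proved that for $3\leq\alpha,\beta\leq\omega$ the $(\alpha,\beta)$-representable posets form an elementary class, and that this class has no finite axiomatization if $\alpha$ or $\beta$ is $\omega$ (see also the earlier result of Kearnes \cite{Kea97} for semilattices). He later removed this last restriction \cite{Egr18} and found explicit axioms \cite{Egr19}. The closing remarks of \cite{Egr18} leave open whether finitely many axioms could suffice over finite posets, and whether there could be an axiomatization with finitely many variables. The evidence given there against these possibilities is Van Alten's theorem \cite{VanA16} that representability of finite posets is $\mathbf{NP}$-complete, except possibly when $\alpha=\beta=3$, and so it depends on $\mathbf{P}\neq\mathbf{NP}$.

For infinite meets and joins there are open questions even about lattices. Egrot and Hirsch \cite{EgrHir12} write $\mathbf{mCRL}$ and $\mathbf{jCRL}$ for the classes of $(C,\omega)$-representable and $(\omega,C)$-representable bounded distributive lattices, and $\mathbf{biCRL}$ for their intersection. They showed that complete representability is not elementary, and conjectured that none of these three classes is elementary either. As a step towards this, it is proved in \cite{Egr17} that for $\alpha,\beta\geq 3$ the class of $(\alpha,\beta)$-representable \emph{posets} is not elementary once $\alpha$ or $\beta$ exceeds $\omega$. The poset constructed there is not a lattice. That paper also leaves open whether the class is pseudoelementary when $\alpha$ or $\beta$ is an uncountable cardinal.

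We answer all these questions. Our main result is the following, where an axiomatization always means a set of sentences in the language $\{\leq\}$.

\begin{theorem}\label{T;main}
Let $3\leq\alpha,\beta\leq C$, let $\kappa=\max\{\alpha,\beta,\omega\}$, and let $\sR$ be the class of $(\alpha,\beta)$-representable posets.
\begin{enumerate}
\item $\sR$ has no axiomatization with finitely many variables, even over finite posets, and even if infinite conjunctions and counting quantifiers are allowed. The number of variables needed to define $\sR$ among posets with at most $n$ elements is $\Theta(n)$.
\item If $\kappa=C$ then $\sR$ has no axiomatization in $\sL_{\infty\infty}$.
\item If $\kappa$ is an uncountable cardinal then $\sR$ has no axiomatization in $\sL_{\infty\omega}$. It has one in $\sL_{\kappa\kappa}$ if and only if $\kappa$ is strongly compact, and it has one in $\sL_{\infty\infty}$ if and only if a $\kappa$-strongly compact cardinal exists.
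\item $\sR$ is pseudoelementary if and only if neither $\alpha$ nor $\beta$ is an uncountable cardinal.
\end{enumerate}
Parts 2, 3 and 4 also hold for the class of bounded distributive lattices in $\sR$.
\end{theorem}

The `if' direction of part 4 is from \cite{Egr16}. Section \ref{S;prelim} collects the background we need. In section \ref{S;finite} we prove part 1, and obtain the missing case of Van Alten's theorem along the way. In section \ref{S;comp} we prove part 2 and all three cases of the Egrot--Hirsch conjecture (theorem \ref{T;EH}). Parts 3 and 4 are proved in section \ref{S;card}.
\end{section}

\begin{section}{Filters and logics}\label{S;prelim}
We write $S^\uparrow$ and $S^\downarrow$ for the upward and downward closures of a subset $S$ of a poset $P$, dropping the braces for singletons, and $P^\delta$ for the order dual. Meets and joins are always of non-empty sets. Preservation of top and bottom, required in \cite{Egr16,EgrHir12}, can be arranged by discarding the points that lie in all or none of the sets $h(p)$.

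\begin{definition}[$(\alpha,\beta)$-filter]
An up-set $\Gamma\subseteq P$ is an $(\alpha,\beta)$-filter if $\Gamma$ is closed under existing meets of fewer than $\alpha$ elements, and $P\setminus\Gamma$ is closed under existing joins of fewer than $\beta$ elements. It is \emph{trivial} if it is $\emptyset$ or $P$.
\end{definition}

\begin{theorem}[{\cite[theorem 2.7]{Egr16}, \cite[theorem 2.4]{Egr19}}]\label{T;rep}
Let $2\leq\alpha,\beta\leq C$. A poset is $(\alpha,\beta)$-representable if and only if, whenever $p\not\leq q$, some $(\alpha,\beta)$-filter contains $p$ and omits $q$.
\end{theorem}

We use this without further comment. Note that the $(\beta,\alpha)$-filters of $P^\delta$ are the complements of the $(\alpha,\beta)$-filters of $P$, so each of our results has a dual.

The logic $\sL_{\mu\lambda}$ allows conjunctions of fewer than $\mu$ formulas and quantification over fewer than $\lambda$ variables at once. A subscript $\infty$ removes the corresponding bound. Write $P\cong_\lambda Q$ if there is a non-empty set $\mathcal I$ of isomorphisms from subposets of $P$ to subposets of $Q$ such that, given $f\in\mathcal I$ and fewer than $\lambda$ elements of $P$ (respectively $Q$), some extension of $f$ in $\mathcal I$ has these elements in its domain (respectively range). This relation is preserved by duals and binary products. The next two facts are standard (see \cite{Dic75}).

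\begin{theorem}\label{T;inf}
Let $\lambda$ be an infinite regular cardinal.
\begin{enumerate}
\item If $P\cong_\lambda Q$ then $P$ and $Q$ satisfy the same sentences of $\sL_{\infty\lambda}$.
\item If $\rho\geq\lambda$ and $\rho^{<\lambda}=\rho$ then every poset has an $\sL_{\lambda\lambda}$-elementary substructure of size at most $\rho$.
\end{enumerate}
\end{theorem}

The logic $\mathsf{C}^k$ consists of the formulas with at most $k$ variables, which may be reused, in the extension of $\sL_{\infty\omega}$ by the quantifiers `there are at least $j$', for $j<\omega$. The \emph{bijective $k$-pebble game} is played on finite posets $P$ and $Q$ with $k$ pairs of pebbles. In each round $\forall$ picks up a pair, $\exists$ chooses a bijection $h\colon P\to Q$, and $\forall$ places the pair on $x$ and $h(x)$ for some $x\in P$. Player $\exists$ wins if after every round the pebbled pairs form a partial isomorphism.

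\begin{theorem}[Hella \cite{Hel96}]\label{T;Hella}
If $\exists$ has a winning strategy in this game then $P$ and $Q$ satisfy the same sentences of $\mathsf{C}^k$.
\end{theorem}
\end{section}

\begin{section}{Finite variable axiomatizations}\label{S;finite}
Fix an integer $m\geq 2$. We begin by encoding constraints over $\Zm$ as posets.

\begin{definition}[System]
A \emph{system} $\Sigma$ consists of a finite non-empty set $V$ and a set of \emph{forbidden triples}. A \emph{literal of} $v\in V$ is a pair $(v,a)$ with $a\in\Zm$, and a forbidden triple is an ordered triple of literals of three distinct members of $V$. A map $f\colon V\to\Zm$ makes $(v,a)$ \emph{true} if $f(v)=a$, and \emph{false} otherwise. It is a \emph{solution} if every forbidden triple contains a false literal. We call $\Sigma$ \emph{flexible} if every literal is false in some solution.
\end{definition}

The poset $P(\Sigma)$ has two levels. The lower elements, called \emph{points}, are an element $p$, the literals, and two elements $u_c,w_c$ for each forbidden triple $c$. The upper elements, called \emph{blocks}, are listed below together with the points beneath them. There are no other strict comparabilities.
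\begin{enumerate}
\item For each $v\in V$, a block $t_v$ above $p$ and all the literals of $v$.
\item For each literal $\ell$ of each $v\in V$, a block $g_\ell$ above $p$ and all the literals of $v$ other than $\ell$.
\item For each forbidden triple $c=(\ell_1,\ell_2,\ell_3)$, two blocks above each of the pairs $\{\ell_1,u_c\}$, $\{\ell_2,u_c\}$, $\{u_c,w_c\}$ and $\{\ell_3,w_c\}$.
\item Two blocks $q$ and $q'$, each above all the points $w_c$.
\end{enumerate}
The device of doubling a block to stop it from being a join is taken from \cite{Egr18}.

\begin{lemma}\label{L;joins}
Each $t_v$ is the join of the $m$ literals of $v$. Conversely, if $\bv S$ exists in $P(\Sigma)$ and is not in $S$, then for some $v$ it equals $t_v$ and $S$ contains every literal of $v$.
\end{lemma}
\begin{proof}
The only upper bound for the literals of $v$ is $t_v$. If $y=\bv S\notin S$ then $S$ consists of points and $y$ is the only block above $S$. So $y$ is not one of the doubled blocks. Nor is it $g_\ell$, as the points below $g_\ell$ are all below the corresponding $t_v$. Thus $y=t_v$ for some $v$. If $S$ omitted a literal $\ell$ of $v$ then $g_\ell$ would be a second block above $S$.
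\end{proof}

\begin{proposition}\label{P;encode}
Let $\Sigma$ be a system.
\begin{enumerate}
\item $P(\Sigma)$ is $(C,m)$-representable.
\item If $P(\Sigma)$ is $(3,m+1)$-representable then $\Sigma$ has a solution.
\item If $\Sigma$ is flexible then $P(\Sigma)$ is completely representable.
\end{enumerate}
\end{proposition}
\begin{proof}
By lemma \ref{L;joins} every principal up-set is a $(C,m)$-filter, which proves 1.

For 2, take a $(3,m+1)$-filter $\Gamma$ containing $p$ but not $q$. It contains each $t_v$, so for each $v$ we can choose $f(v)$ with $(v,f(v))\in\Gamma$. Suppose $f$ makes all the literals of a forbidden triple $c=(\ell_1,\ell_2,\ell_3)$ true. The meet of a block above $\{\ell_1,u_c\}$ and a block above $\{\ell_2,u_c\}$ is $u_c$, so $u_c\in\Gamma$. In the same way $w_c\in\Gamma$, and so $q\in\Gamma$. This is a contradiction, so $f$ is a solution.

For 3, note that by lemma \ref{L;joins} the complement of an up-set $\Gamma$ is closed under existing joins provided that $\Gamma$ contains a literal of $v$ whenever it contains $t_v$. In particular $x^\uparrow$ is a $(C,C)$-filter unless $x$ is $p$ or some $t_v$. If $t_v\not\leq y$ then some literal $\ell$ of $v$ is not below $y$, and $\ell^\uparrow$ contains $t_v$ but not $y$. So it only remains to separate $p$ from the elements not above it.

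Given a solution $f$, let $\Gamma_f$ be the up-set generated by $p$, the true literals, and those $u_c$ for which the first two literals of $c$ are true. Its complement is closed under existing joins. To see that $\Gamma_f$ is closed under existing meets, it is enough to show that for each point $x\notin\Gamma_f$ the blocks of $\Gamma_f$ above $x$, if there are any, have a common lower bound other than $x$.
\begin{itemize}
\item If $x$ is a false literal then the doubled blocks above $x$ are not in $\Gamma_f$, and the other blocks above $x$ are above $p$.
\item If $x=u_c$, where $c=(\ell_1,\ell_2,\ell_3)$, then at most one of $\ell_1,\ell_2,w_c$ is in $\Gamma_f$, and every block of $\Gamma_f$ above $x$ is above that one.
\item If $x=w_c$ then, as $f$ is a solution, at most one of $u_c,\ell_3$ is in $\Gamma_f$. Since $q,q'\notin\Gamma_f$, every block of $\Gamma_f$ above $x$ is above that one.
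\end{itemize}
So $\Gamma_f$ is a $(C,C)$-filter. Now let $p\not\leq y$. If $y$ is a literal $\ell$, or a block above $\{\ell,u_c\}$ or $\{\ell,w_c\}$, choose a solution $f$ making $\ell$ false. If $y$ is $u_c$, or a block above $\{u_c,w_c\}$, choose one making the first literal of $c$ false. If $y$ is $w_c$, $q$ or $q'$, choose any solution. In each case $y\notin\Gamma_f$.
\end{proof}

\begin{corollary}
For all $3\leq\alpha,\beta\leq C$, including $\alpha=\beta=3$, it is $\mathbf{NP}$-complete to decide whether a finite poset is $(\alpha,\beta)$-representable.
\end{corollary}
\begin{proof}
A list of one filter for each pair $x\not\leq y$ can be checked in polynomial time. When $\alpha$ is infinite we need only check that no $x\notin\Gamma$ is the meet of $\Gamma\cap x^\uparrow$, and dually for $\beta$. For hardness, 2-colourability of 3-uniform hypergraphs is $\mathbf{NP}$-complete \cite{Lov73}. Take $m=2$ and forbid the two monochromatic colourings of each edge. As the colours can be exchanged, this system is flexible if it has a solution, so proposition \ref{P;encode} gives the reduction.
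\end{proof}

To bound the number of variables we apply the encoding to linear equations on an expander. This method is due to Cai, F\"urer and Immerman \cite{CFI92}, and was developed for equations over abelian groups in \cite{ABD09}. We use the following fact about random cubic graphs \cite{Bol88,Wor81}. There is $\varepsilon>0$ such that for every sufficiently large even $N$ there is a simple 3-regular graph $G$ on $N$ vertices in which every edge lies on a cycle, and at least $\varepsilon|S|$ edges leave every set $S$ of at most $N/2$ vertices.

Fix such a graph, with edge set $E$. Orient the edges, and order the three edges at each vertex. For $f\colon E\to\Zm$ and a vertex $x$, let $\partial f(x)$ be the sum of $f$ over the edges entering $x$ minus its sum over the edges leaving $x$. Given a map $\chi$ from vertices to $\Zm$, form the system on $E$ that forbids, at each vertex $x$, the $m^3-m^2$ triples of literals of the edges at $x$ that violate $\partial f(x)=\chi(x)$. Call the resulting poset $P_\chi$. Then
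\begin{equation}\label{E;size}
|P_\chi|=3+\tfrac32(2m+1)N+10(m^3-m^2)N.
\end{equation}
We write $1_x$ for the indicator function of a vertex $x$.

\begin{lemma}\label{L;game}
Let $\chi=1_{x_0}$ for some vertex $x_0$, and suppose $6k<\varepsilon N$. Then $P_0$ and $P_\chi$ satisfy the same sentences of $\mathsf{C}^k$.
\end{lemma}
\begin{proof}
If $W$ is a set of at most $3k$ edges then $G-W$ has a component with more than $N/2$ vertices, as otherwise counting the edges that leave each component gives $2|W|\geq\varepsilon N$. Call this component $H(W)$. Note that $H(W)\subseteq H(W')$ if $W'\subseteq W$, and that a vertex whose three edges are in $W$ is not in $H(W)$.

Divide each of our posets into \emph{parts}, each with a \emph{support} in $E$. One part is $\{p,q,q'\}$, with empty support. The part of an edge $e$ consists of $t_e$, the literals $\ell$ of $e$ and the corresponding blocks $g_\ell$, and has support $\{e\}$. The part of a vertex consists of the points and blocks introduced for its forbidden triples, and is supported by the three edges at that vertex. For $d\colon E\to\Zm$ the translation $(e,a)\mapsto(e,a+d(e))$ induces an isomorphism $\theta_d\colon P_0\to P_{\partial d}$. This respects the parts, and its action on a part depends only on the values of $d$ on the support.

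At any stage of the game on $P_0$ and $P_\chi$, let $W$ be the union of the supports of the parts of $P_0$ that hold a pebble. Player $\exists$ maintains a vertex $r\in H(W)$ and a map $d$ such that $\partial d=\chi-1_r$ and every pebbled pair has the form $(x,\theta_d(x))$. Initially $r=x_0$ and $d=0$. This is enough to win, because $P_{\partial d}$ and $P_\chi$ are identical outside the part of $r$, and that part holds no pebble.

When $\forall$ picks up a pair of pebbles $W$ can only shrink, so the condition still holds, and now $|W|\leq 3(k-1)$. For each part $Y$ of $P_0$, with support $E_Y$, choose $r_Y\in H(W\cup E_Y)\subseteq H(W)$ and a path from $r$ to $r_Y$ in $G-W$. Adding $\pm1$ to $d$ along this path gives a map $d_Y$ that agrees with $d$ on $W$ and satisfies $\partial d_Y=\chi-1_{r_Y}$. Since $Y$ is not the part of $r_Y$, the map $\theta_{d_Y}$ takes $Y$ bijectively onto the corresponding part of $P_\chi$. Player $\exists$ plays the union of these bijections. If $\forall$ places his pebble in $Y$, she continues with $r_Y$ and $d_Y$. The result follows by theorem \ref{T;Hella}.
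\end{proof}

\begin{theorem}\label{T;pairs}
For each $m\geq2$ there is a constant $c_m$ such that for every $k\geq 1$ there are $(C,m)$-representable posets $P$ and $Q$, with two levels and at most $c_mk$ elements, for which:
\begin{enumerate}
\item $P$ is completely representable,
\item $Q$ is not $(3,m+1)$-representable,
\item $P$ and $Q$ satisfy the same sentences of $\mathsf{C}^k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the least available $N$ with $6k<\varepsilon N$, and let $P=P_0$ and $Q=P_\chi$ as in lemma \ref{L;game}. The size bound comes from \eqref{E;size}. The system $\partial f=0$ is flexible: the zero solution makes $(e,a)$ false for $a\neq0$, and a unit flow round a cycle through $e$ makes $(e,0)$ false. The system $\partial f=\chi$ has no solution, since the values of $\partial f$ always sum to zero. Now apply proposition \ref{P;encode}.
\end{proof}

\begin{corollary}\label{C;variables}
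Let $3\leq\alpha,\beta\leq C$ and $2\leq\alpha',\beta'\leq C$, and suppose $\alpha'<\min\{\alpha,\omega\}$ or $\beta'<\min\{\beta,\omega\}$. Then the number of variables needed to define $(\alpha,\beta)$-representability among the $(\alpha',\beta')$-representable posets with at most $n$ elements is $\Theta(n)$. This holds both for first order logic and for the logics $\mathsf{C}^k$.
\end{corollary}
\begin{proof}
By duality assume $\beta'<\min\{\beta,\omega\}$. Theorem \ref{T;pairs} with $m=\beta'$ shows that $\lfloor n/c_m\rfloor$ variables are not enough. On the other hand, among posets with at most $n$ elements each of the finitely many isomorphism types is defined by a first order sentence with at most $n$ variables.
\end{proof}

Taking $\alpha'=\beta'=2$ proves part 1 of theorem \ref{T;main}. Note that the hypothesis on $\alpha'$ and $\beta'$ cannot be weakened, as when it fails every finite $(\alpha',\beta')$-representable poset is $(\alpha,\beta)$-representable.
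\end{section}

\begin{section}{Complete representations for lattices}\label{S;comp}
In this section $\lambda$ is an infinite regular cardinal. The case $\lambda=\omega$ is enough for the conjecture of \cite{EgrHir12}.

Let $T$ be the tree of binary sequences of length less than $\lambda$, ordered by extension. A \emph{branch} is a binary sequence of length $\lambda$, which we identify with the set of its initial segments in $T$. Every chain of $T$ lies in a branch. Let $Z=T^\omega$. For $\sigma\in T^n$, where $n<\omega$, and $S\subseteq T$, define
\[[\sigma,S]=\{z\in Z: z\res n=\sigma\text{ and }z(n)\in S\},\qquad [\sigma]=[\sigma,T].\]
So $[\sigma,\{t\}]=[\sigma t]$, where $\sigma t$ is $\sigma$ with the term $t$ appended.

\begin{definition}[$M_A$]
Let $A$ be a set of branches, and let $T_A\subseteq T$ be its union. A subset of $T$ is \emph{$A$-basic} if it is contained in a single member of $A$, or has the form $T\setminus E^\uparrow$ for some finite $E\subseteq T_A$. An \emph{$A$-box} is a set $[\sigma,S]$ where the terms of $\sigma$ are in $T_A$ and $S$ is $A$-basic. We let $M_A$ be the set of all unions of fewer than $\lambda$ $A$-boxes, ordered by inclusion. We say $A$ is \emph{dense} if $T_A=T$.
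\end{definition}

The $A$-basic sets are closed under binary intersections, and boxes $[\sigma,S]$ and $[\tau,S']$ with $\sigma\neq\tau$ are nested or disjoint. So $M_A$ is closed under finite intersections, and under unions of fewer than $\lambda$ sets. It contains $\emptyset$ and $Z$, so it is a bounded distributive lattice. If $A$ is dense then $M_A$ contains every $[\sigma]$.

The idea is that branches missing from a dense set $A$ produce filters of $M_A$ closed under all existing meets, while $\sL_{\infty\lambda}$ cannot tell whether any branch is missing.

\begin{lemma}\label{L;none}
If $A$ is the set of all branches then $M_A$ has no non-trivial $(C,3)$-filter.
\end{lemma}
\begin{proof}
Suppose $\Gamma$ is one, so that $Z\in\Gamma$ and $\emptyset\notin\Gamma$. We claim that if $[\sigma]\in\Gamma$ then $[\sigma t]\in\Gamma$ for some $t\in T$.

Let $S_0$ be the intersection of all the basic sets $S$ with $[\sigma,S]\in\Gamma$. If $s,t\in T$ are incomparable then
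\[[\sigma]=[\sigma,T\setminus s^\uparrow]\cup[\sigma,T\setminus t^\uparrow],\]
so one of these two boxes is in $\Gamma$, and $S_0$ omits $s$ or $t$. Thus $S_0$ is a chain. It therefore lies in a member of $A$, so it is basic, and so are all its subsets. Now $[\sigma,S_0]$ is in $M_A$ and is an intersection of members of $\Gamma$, so it is their meet and belongs to $\Gamma$. In particular there is some $t\in S_0$. We have $[\sigma,S_0]=[\sigma t]\cup[\sigma,S_0\setminus\{t\}]$, and the last box is not in $\Gamma$ by the definition of $S_0$. This proves the claim.

Applying the claim repeatedly gives $z\in Z$ with $[z\res n]\in\Gamma$ for all $n$. These sets have intersection $\{z\}$, and every non-empty box has more than one element, so their meet in $M_A$ is $\emptyset$. Hence $\emptyset\in\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{L;many}
If $A$ and the set of branches not in $A$ are both dense, then $M_A$ is $(C,\lambda)$-representable.
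\end{lemma}
\begin{proof}
For a finite sequence $\sigma$ and a branch $b\notin A$, consider the up-set
\[\Gamma_{\sigma,b}=\{U\in M_A:[\sigma,b]\subseteq U\}.\]
For each $t\in b$ the element $[\sigma t]$ of $M_A$ is a lower bound for $\Gamma_{\sigma,b}$. So any existing meet of members of $\Gamma_{\sigma,b}$ contains all these sets, and hence contains their union $[\sigma,b]$.

Next we claim that every $A$-box $[\tau,S]$ either contains $[\sigma,b]$ or is disjoint from $[\sigma t]$ for all sufficiently long $t\in b$. If $\tau$ properly extends $\sigma$ then the box lies in a single $[\sigma t]$. If $\sigma$ is not an initial segment of $\tau$ then the box contains $[\sigma]$ or is disjoint from it. So let $\tau=\sigma$. If $S$ lies in a member of $A$ then $S\cap b$ is bounded in $b$, because $b\notin A$. If $S=T\setminus E^\uparrow$ then either $E$ meets $b$ and $S\cap b$ is bounded in $b$, or else $b\subseteq S$. This proves the claim.

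By the claim and the regularity of $\lambda$, a union of fewer than $\lambda$ boxes contains $[\sigma,b]$ only if one of the boxes does. Joins of fewer than $\lambda$ elements of $M_A$ are unions, so $\Gamma_{\sigma,b}$ is a $(C,\lambda)$-filter.

Finally, let $U,V\in M_A$ and $z\in U\setminus V$. Since $z$ lies in a box contained in $U$, there is $n$ such that $\sigma=z\res n$ satisfies $[\sigma]\subseteq U$. Choose a branch $b\notin A$ through $z(n)$. Then $z\in[\sigma,b]\subseteq U$, so $\Gamma_{\sigma,b}$ contains $U$ but not $V$.
\end{proof}

\begin{lemma}\label{L;equiv}
If $B$ and $B'$ are dense sets of branches then $M_B\cong_\lambda M_{B'}$.
\end{lemma}
\begin{proof}
An automorphism $g$ of $T$ permutes the branches, and acts on $Z$ coordinatewise. It takes $[\sigma,S]$ to $[g\sigma,gS]$, and $T\setminus E^\uparrow$ to $T\setminus(gE)^\uparrow$. So for any set $A$ of branches it induces an isomorphism $M_A\to M_{gA}$, which depends only on the restriction of $g$ to $T_A$. Let $\mathcal I$ consist of these isomorphisms for which $A\subseteq B$, $gA\subseteq B'$ and $|A|<\lambda$. Taking $A=\emptyset$ shows that $\mathcal I$ is not empty.

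Suppose we are given such $A$ and $g$, and fewer than $\lambda$ elements of $M_B$. Each box involves only finitely many branches, so these elements lie in $M_{A_1}$ for some $A\subseteq A_1\subseteq B$ with $|A_1|<\lambda$. Choose $\xi<\lambda$ so that the nodes $b\res\xi$, for $b\in A_1$, are distinct. For each $b\in A_1\setminus A$ choose $b'\in B'$ through $g(b\res\xi)$. Define an automorphism $h$ of $T$ as follows. If $t$ extends $g(b\res\xi)$ for some $b\in A_1\setminus A$, put $h(t)=t+g(b)+b'$, with addition modulo $2$ on the domain of $t$. Otherwise put $h(t)=t$. Then $hg$ agrees with $g$ on $T_A$, and takes each $b\in A_1\setminus A$ to $b'$. So it induces a member of $\mathcal I$ with domain $M_{A_1}$ that extends the given one. The condition for ranges follows by symmetry.
\end{proof}

For the case $\alpha=\beta=C$ we use a longer version of the comparison between the real and rational unit intervals in \cite[theorem 3.2]{EgrHir12}.

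\begin{lemma}\label{L;chains}
There are bounded chains $X\cong_\lambda X'$ such that $X'$ is completely representable and $X$ is not.
\end{lemma}
\begin{proof}
Let $X=[0,1]^\lambda$ with the lexicographic order, and obtain $X'$ by removing the sequences that are eventually equal to $1/2$. The chain $X$ is complete and densely ordered. A non-trivial $(C,C)$-filter of $X$ would have a least element, and this would be the join of the elements below it, which is impossible. Both $X'$ and $X\setminus X'$ are dense in $X$, so the sets $\{x\in X':x>r\}$, for $r\in X\setminus X'$, are $(C,C)$-filters that separate $X'$.

Consider the order automorphisms $g$ of $X$ that preserve the position at which any two sequences first differ. Let $\mathcal I$ consist of their restrictions to sets $A$ with $|A|<\lambda$ and $gA\subseteq X'$. We can enlarge the range of such a map by using the same $g$. To enlarge its domain to $A_1$, where $|A_1|<\lambda$, choose $\xi<\lambda$ so that distinct members of $A_1$ differ below $\xi$. Follow $g$ by the map that squares all coordinates from $\xi$ onwards in those sequences that agree below $\xi$ with a member of $gA_1\setminus X'$, and fixes all other sequences. The result is an automorphism of the same kind that agrees with $g$ on $A$ and takes $A_1$ into $X'$.
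\end{proof}

\begin{theorem}\label{T;complete}
Let $3\leq\alpha,\beta\leq C$, with $\alpha=C$ or $\beta=C$. Then no set of $\sL_{\infty\infty}$ sentences defines $(\alpha,\beta)$-representability among bounded distributive lattices.
\end{theorem}
\begin{proof}
By duality assume $\alpha=C$. Any set of sentences lies in $\sL_{\infty\lambda}$ for all sufficiently large regular $\lambda$. If $\beta=C$ we apply lemma \ref{L;chains} and theorem \ref{T;inf}. Otherwise take $\lambda\geq\beta$, let $B$ be the set of all branches, and let $B'$ be the set of branches that are eventually zero. By lemmas \ref{L;none} and \ref{L;many}, $M_{B'}$ is $(C,\beta)$-representable and $M_B$ is not. By lemma \ref{L;equiv} they satisfy the same sentences of $\sL_{\infty\lambda}$.
\end{proof}

This proves part 2 of theorem \ref{T;main}, and deals with $\mathbf{mCRL}$ and $\mathbf{jCRL}$. For $\mathbf{biCRL}$ we need one more construction. Given a bounded distributive lattice $L$, let $\Phi(L)$ be the set of all $E^\downarrow$, for finite non-empty $E\subseteq L$. This is a bounded distributive lattice under union and intersection.

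\begin{lemma}\label{L;Phi}
Let $L$ and $L'$ be bounded distributive lattices.
\begin{enumerate}
\item $\Phi(L)$ is $(C,\omega)$-representable.
\item If $L$ is $(\omega,C)$-representable then so is $\Phi(L)$.
\item If $\Phi(L)$ has a non-trivial $(3,C)$-filter then so does $L$.
\item If $L\cong_\lambda L'$ then $\Phi(L)\cong_\lambda\Phi(L')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Phi(L)$ contains every $x^\downarrow$, all its existing meets are intersections, which proves 1.

For 2, let $D,D'\in\Phi(L)$, with $x\in D\setminus D'$ and $D'=\{y_1,\ldots,y_n\}^\downarrow$. Choose $(\omega,C)$-filters $F_i$ of $L$ containing $x$ but not $y_i$, and let $F=\bigcap_i F_i$. The members of $\Phi(L)$ that meet $F$ form an up-set $\Gamma$ that is closed under finite meets and contains $D$ but not $D'$. Let $U\in\Gamma$. We must show that $U$ is not a join of elements outside $\Gamma$. Some maximal element $z$ of $U$ is in $F$. For each $i$, since $z$ is not the join of $z^\downarrow\setminus F_i$, this set has an upper bound $z_i<z$. Let $U_0$ be generated by $z_1,\ldots,z_n$ and the maximal elements of $U$ other than $z$. Then $U\setminus F\subseteq U_0\subsetneq U$. So $U_0$ is above every element of $\Phi(L)\setminus\Gamma$ that is below $U$, as required.

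For 3, let $\Gamma$ be such a filter. Then $F=\{x:x^\downarrow\in\Gamma\}$ is a proper lattice filter of $L$. Let $I$ be maximal among the ideals disjoint from $F$. By distributivity $I$ is prime, so it is enough to show that $I$ is closed under existing joins. Suppose $S\subseteq I$ and $x=\bv S\notin I$. By maximality $z=x\vee i$ is in $F$ for some $i\in I$, and $z$ is the join of the directed set $J=I\cap z^\downarrow$. If $J\subseteq E^\downarrow$ with $E$ finite, then by directedness $J\subseteq e^\downarrow$ for a single $e\in E$, so $z\in E^\downarrow$. Hence $z^\downarrow=\bv\{y^\downarrow:y\in J\}$ in $\Phi(L)$. But then some $y\in J$ is in $F$, a contradiction.

For 4, replace each partial isomorphism $f$ by the map $E^\downarrow\mapsto f[E]^\downarrow$, where $E$ ranges over the finite non-empty subsets of the domain of $f$. This is a well-defined partial isomorphism, because $E^\downarrow\subseteq E_1^\downarrow$ if and only if each member of $E$ is below a member of $E_1$. The extension property is inherited.
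\end{proof}

\begin{theorem}\label{T;EH}
For every infinite regular $\lambda$ there are bounded distributive lattices $K\cong_\lambda K'$ such that $K'\in\mathbf{biCRL}$, while $K$ is in neither $\mathbf{mCRL}$ nor $\mathbf{jCRL}$. So none of these three classes is elementary, or even axiomatizable in $\sL_{\infty\infty}$.
\end{theorem}
\begin{proof}
With $B$ and $B'$ as in the proof of theorem \ref{T;complete}, let $L=\Phi(M_B^\delta)$ and $L'=\Phi(M_{B'}^\delta)$. By lemmas \ref{L;none}, \ref{L;many}, \ref{L;equiv} and \ref{L;Phi} we have $L\cong_\lambda L'$, $L'\in\mathbf{biCRL}$ and $L\notin\mathbf{jCRL}$. Put $K=L\times L^\delta$ and $K'=L'\times(L')^\delta$. Existing meets and joins in a product are computed coordinatewise, so a product of two bounded lattices is $(\alpha,\beta)$-representable if and only if both factors are. The result follows.
\end{proof}

In view of theorem \ref{T;pairs} it is natural to ask whether $K'$ could be made completely representable. The next result shows that it cannot, so in this respect theorem \ref{T;EH} is best possible. Condition (b) in the proof is a variant of Raney's criterion for complete distributivity \cite{Ran60}.

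\begin{proposition}
If $L$ is elementarily equivalent to a completely representable bounded lattice then $L\in\mathbf{biCRL}$.
\end{proposition}
\begin{proof}
A completely representable bounded lattice is distributive and has the following first order properties.
\begin{enumerate}
\item[(a)] If $y$ is the join of $\{x\leq y:x\wedge u\leq v\}$ then $y\wedge u\leq v$.
\item[(b)] If $b\not\leq a$ then there are $g\not\geq b$ and $h\leq b$, with $h\not\leq a$, such that every $x$ satisfies $x\wedge b\leq g$ or $h\leq x\vee a$.
\end{enumerate}
Property (a) is inherited from the powerset. For (b), take a $(C,C)$-filter $\Gamma$ containing $b$ but not $a$. Then $\{x\wedge b:x\notin\Gamma\}$ does not have join $b$, so it has an upper bound $g\not\geq b$. Dually $\{x\vee a:x\in\Gamma\}$ has a lower bound $h'\not\leq a$. Since $h'\leq b\vee a$, we can take $h=h'\wedge b$.

So $L$ is distributive and satisfies (a) and (b). Given $b_0\not\leq a$ in $L$, recursively apply (b) to $b_n$ and $a$, and call the resulting elements $g_n$ and $b_{n+1}$. Then $F=\{x:b_n\leq x\vee a\text{ for some }n\}$ is a lattice filter containing $b_0$ but not $a$. If $x\notin F$ then $x\wedge b_n\leq g_n$ for all $n$. In particular this holds for $x=a$. If $x\in F$ then $b_n=(x\wedge b_n)\vee(a\wedge b_n)$ for some $n$, so $x\wedge b_n\not\leq g_n$. Thus $L\setminus F=\bigcap_n\{x:x\wedge b_n\leq g_n\}$, which is closed under existing joins by (a). Hence $L\in\mathbf{jCRL}$, and $L\in\mathbf{mCRL}$ by duality.
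\end{proof}
\end{section}

\begin{section}{Uncountable cardinals}\label{S;card}
Recall that a class is \emph{pseudoelementary} if it consists of the reducts of the models of a first order theory in a larger language, which may have extra sorts. By \cite[theorems 4.5, 5.4, 5.6 and 5.7]{Egr16} the $(\alpha,\beta)$-representable posets, and hence the bounded distributive lattices among them, form such a class if neither $\alpha$ nor $\beta$ is an uncountable cardinal. The converse completes part 4 of theorem \ref{T;main}.

\begin{theorem}
Let $3\leq\alpha,\beta\leq C$, with $\alpha$ or $\beta$ an uncountable cardinal. Then neither the $(\alpha,\beta)$-representable posets nor the $(\alpha,\beta)$-representable bounded distributive lattices form a pseudoelementary class.
\end{theorem}
\begin{proof}
By duality assume $\omega<\beta<C$, and take a regular $\lambda\geq\beta$. Let $L$ be the product of chains $\lambda\times2$ with a top $\top$ added. Let $\bot=(0,0)$ and $a=(0,1)$. The sets $a^\uparrow$ and $(\xi+1,0)^\uparrow$, for $\xi<\lambda$, have complements $D=\lambda\times\{0\}$ and $(\xi,1)^\downarrow$ respectively, so they are $(C,\lambda)$-filters. They separate $L$, so $L$ is $(\alpha,\beta)$-representable. Note that $D$ is defined by $x\wedge a=\bot$, and is a chain whose only upper bound is $\top$.

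Suppose $N_0$ expands $L$ to a model of a theory witnessing pseudoelementarity. By compactness there is an elementary chain $(N_n)_{n<\omega}$ in which $N_{n+1}$ has an element $d_n$ of $D$ above all the elements of $D$ in $N_n$. In the union of this chain the $d_n$ are cofinal in $D$, so their join is $\top$. There, any $(\alpha,\beta)$-filter containing $a$ must contain some $d_n$, and so must contain $a\wedge d_n=\bot$. So the union is a model of the theory whose reduct is not $(\alpha,\beta)$-representable, a contradiction.
\end{proof}

From now on $\alpha,\beta\geq3$ are cardinals and $\kappa=\max\{\alpha,\beta\}$ is uncountable. By the De Morgan laws, the non-trivial $(\alpha,\beta)$-filters of a Boolean algebra are the ultrafilters that are closed under existing meets of fewer than $\kappa$ elements.

\begin{proposition}\label{P;atomless}
No set of $\sL_{\infty\omega}$ sentences defines $(\alpha,\beta)$-representability among Boolean algebras.
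\end{proposition}
\begin{proof}
Every ultrafilter of the countable atomless Boolean algebra has meet $0$, so this algebra is not $(\alpha,\beta)$-representable. In a $\kappa^+$-saturated atomless Boolean algebra, an existing meet of fewer than $\kappa$ elements is the meet of finitely many of them, as otherwise saturation gives a larger lower bound. So every ultrafilter is an $(\alpha,\beta)$-filter, and this algebra is $(\alpha,\beta)$-representable. The isomorphisms between finite subalgebras show that the two algebras are related by $\cong_\omega$.
\end{proof}

Following Bagaria and Magidor \cite{BagMag14}, a cardinal $\lambda\geq\kappa$ is \emph{$\kappa$-strongly compact} if every proper $\lambda$-complete filter on any set extends to a $\kappa$-complete ultrafilter. Every larger cardinal then has the same property. The cardinal $\kappa$ is \emph{strongly compact} if it is regular and $\kappa$-strongly compact. The connection between strong compactness and complete fields of sets goes back to Keisler and Tarski \cite{KeiTar64}, and the ultrafilter argument below is the usual one for infinitary compactness.

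\begin{definition}[$\lambda$-locally representable]
A \emph{condition} on a set $J$ is an expression of one of the following forms, where $i,j\in J$ and $\emptyset\neq S\subseteq J$. In each case we say when $\Gamma\subseteq J$ \emph{respects} it.
\begin{itemize}
\item $i\leq j$. This is respected if $i\in\Gamma$ implies $j\in\Gamma$.
\item $i=\bw S$, where $|S|<\alpha$. This is respected if $S\subseteq\Gamma$ implies $i\in\Gamma$.
\item $i=\bv S$, where $|S|<\beta$. This is respected if $i\in\Gamma$ implies $S\cap\Gamma\neq\emptyset$.
\end{itemize}
Let $\Delta(P)$ be the set of conditions on a poset $P$ that are true in $P$. For regular $\lambda\geq\kappa$, we say $P$ is \emph{$\lambda$-locally representable} if, whenever $p\not\leq q$ and $\Delta\subseteq\Delta(P)$ has size less than $\lambda$, some subset of $P$ containing $p$ but not $q$ respects every member of $\Delta$.
\end{definition}

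Every $(\alpha,\beta)$-representable poset has this property. Moreover, the property is axiomatizable in $\sL_{\lambda\lambda}$. Read conditions on the set $\lambda$ as formulas in variables $x_i$, for $i<\lambda$. We take as an axiom the universal closure of $\bw\Delta\rightarrow x_0\leq x_1$ whenever $\Delta$ is a set of fewer than $\lambda$ conditions on $\lambda$ and no set containing $0$ but not $1$ respects all of them.

\begin{lemma}\label{L;quotient}
If $\lambda\geq\kappa$ is regular and $F$ is a proper $\lambda$-complete filter on a set $I$, then $\wp(I)/F$ is $\lambda$-locally representable.
\end{lemma}
\begin{proof}
Choose a representative $X_a\subseteq I$ for each $a\in\wp(I)/F$. The quotient map preserves meets and joins of fewer than $\lambda$ elements, so each true condition holds for the representatives after they are intersected with a suitable member of $F$. Given fewer than $\lambda$ conditions, a single $Y\in F$ works for all of them. If $p\not\leq q$ then there is $y\in Y\cap(X_p\setminus X_q)$, and $\{a:y\in X_a\}$ is as required.
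\end{proof}

\begin{lemma}\label{L;glue}
A $\lambda$-locally representable poset $P$ is $(\alpha,\beta)$-representable in each of the following cases:
\begin{enumerate}
\item $\lambda$ is $\kappa$-strongly compact,
\item $|\Delta(P)|<\lambda$,
\item $\lambda=\kappa$ is measurable and $|\Delta(P)|\leq\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be the set of subsets of $\Delta(P)$ of size less than $\lambda$. In each case there is a $\kappa$-complete ultrafilter $U$ on $I$ that contains $\{\Delta:s\in\Delta\}$ for every $s\in\Delta(P)$. In case 1 this is because these sets generate a proper $\lambda$-complete filter. In case 2 we take the principal ultrafilter at $\Delta(P)$. In case 3 we write $\Delta(P)=\{s_\xi:\xi<\kappa\}$ and take the image of a non-principal $\kappa$-complete ultrafilter on $\kappa$ under $\eta\mapsto\{s_\xi:\xi<\eta\}$.

Given $p\not\leq q$, choose for each $\Delta\in I$ a set $\Gamma_\Delta$ that respects $\Delta$ and contains $p$ but not $q$. Let $\Gamma=\{x:\{\Delta:x\in\Gamma_\Delta\}\in U\}$, so that $p\in\Gamma$ and $q\notin\Gamma$. A condition $s\in\Delta(P)$ mentions fewer than $\kappa$ elements, so there is some $\Delta$ containing $s$ for which $\Gamma_\Delta$ agrees with $\Gamma$ on all these elements. Thus $\Gamma$ respects every member of $\Delta(P)$, which means that it is an $(\alpha,\beta)$-filter.
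\end{proof}

\begin{theorem}\label{T;compact}
Let $\mathscr{K}$ be any class of posets that contains all Boolean algebras. Then $(\alpha,\beta)$-representability is defined within $\mathscr{K}$
\begin{enumerate}
\item by a set of $\sL_{\infty\infty}$ sentences if and only if a $\kappa$-strongly compact cardinal exists,
\item by a set of $\sL_{\kappa\kappa}$ sentences if and only if $\kappa$ is strongly compact.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\lambda$ is regular and $\kappa$-strongly compact then, by lemma \ref{L;glue}(1), the $\sL_{\lambda\lambda}$ axioms for $\lambda$-local representability define $(\alpha,\beta)$-representability. This gives both `if' directions.

Conversely, suppose $\Psi$ is a defining set of sentences. Choose $\mu\geq\kappa$ with $\Psi\subseteq\sL_{\mu^+\mu^+}$, and let $\lambda=(2^\mu)^+$. Let $F$ be a proper $\lambda$-complete filter on a set $I$, and let $B=\wp(I)/F$. By theorem \ref{T;inf}, $B$ has an $\sL_{\mu^+\mu^+}$-elementary substructure $B_0$ of size at most $2^\mu$. This is a Boolean algebra with $\Delta(B_0)\subseteq\Delta(B)$, so it is $\lambda$-locally representable by lemma \ref{L;quotient}. Since $|\Delta(B_0)|\leq 2^\mu$, it is $(\alpha,\beta)$-representable by lemma \ref{L;glue}(2). So $\Psi$ holds in $B_0$, and therefore in $B$. It follows that $B$ has a non-trivial $(\alpha,\beta)$-filter, and the preimage of this filter in $\wp(I)$ is a $\kappa$-complete ultrafilter extending $F$. So $(2^\mu)^+$ is $\kappa$-strongly compact, which proves 1.

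If $\Psi\subseteq\sL_{\kappa\kappa}$ then we can take $\mu=\kappa$. Extending the filter of co-bounded sets gives a non-principal $\kappa$-complete ultrafilter on $(2^\kappa)^+$. The largest $\nu$ for which this ultrafilter is $\nu$-complete is measurable, and so inaccessible (see \cite[chapter 10]{Jec03}). As $\kappa\leq\nu\leq(2^\kappa)^+$, we must have $\nu=\kappa$. Thus $\kappa$ is measurable and $\kappa^{<\kappa}=\kappa$.

Now let $F$ be any proper $\kappa$-complete filter on a set $I$, and let $B_0$ be an $\sL_{\kappa\kappa}$-elementary substructure of $B=\wp(I)/F$ of size at most $\kappa$. As before $B_0$ is $\kappa$-locally representable, and $|\Delta(B_0)|\leq\kappa$, so $B_0$ is $(\alpha,\beta)$-representable by lemma \ref{L;glue}(3). Hence $B$ satisfies $\Psi$, and $F$ extends to a $\kappa$-complete ultrafilter. So $\kappa$ is strongly compact.
\end{proof}

Proposition \ref{P;atomless} and theorem \ref{T;compact} give part 3 of theorem \ref{T;main}, whose proof is now complete.
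\end{section}

\end{document}
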